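# *A Priori* Estimates in Large-Eddy Simulation: Necessary and Sufficient Conditions on the Filter, and the Status of the Dynamic Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eyink showed that the subgrid stress of a velocity field with Hölder exponent $h$ is $O(\ell^{2h})$ when the filter and its gradient have two finite moments. He also showed that the sharp Fourier cutoff violates this estimate, and he left the dynamic model undecided. We determine exactly which integrable filters obey the estimate. At a single point of a multifractal field, the condition is a finite absolute moment of order $2h$. For uniformly Hölder fields it is weaker and allows cancellation in the tails of the filter. For filters of bounded variation, this second condition is also equivalent to the Onsager estimate on the energy flux. We then prove that the least-squares dynamic model violates the stress estimate by a power of $\ell$, even with volume averaging. The averaged model obeys it at every scale where the fourth-order local scaling exponent is bounded below by a positive constant. Finally, we find the exact worst-case order of the stress and the local flux for the cubic and spherical cutoffs.

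## 1 Introduction

Our starting point is Eyink's analysis [1] of large-eddy simulation (LES) for velocity fields with the Hölder regularity postulated in the Parisi–Frisch multifractal model. We first recall its setting.

Velocity fields are solenoidal and $2\pi$-periodic in three dimensions. A *filter* is a real function $G\in L^1(\mathbb R^3)$ with $\int G=1$. It has *bounded variation* if $\nabla G$ is a finite measure, as for the Gaussian and the top-hat. With $G_\ell=\ell^{-3}G(\cdot/\ell)$, the resolved and subgrid fields are $\bar v=G_\ell*v$ and $v'=v-\bar v$. The filtered Navier–Stokes equation is
$$\partial_t\bar v+\nabla\cdot(\bar v\otimes\bar v+\tau_\ell)=-\nabla\bar p+\nu\Delta\bar v,$$
where
$$\tau_\ell=T_\ell(v,v),\qquad T_\ell(u,v)=\overline{u\otimes v}-\bar u\otimes\bar v. \tag{1}$$
The local energy flux is $\Pi_\ell=-\nabla\bar v:\tau_\ell$. Germano's decomposition [2] splits the stress into the Leonard, cross and Reynolds terms
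$$T_\ell(\bar v,\bar v),\qquad T_\ell(\bar v,v')+T_\ell(v',\bar v),\qquad T_\ell(v',v').$$

The main result of [1] is that each term is $O(\ell^{2h})$ at a point with Hölder exponent $h$, provided that
$$\int |x|^2\,(|G|+|\nabla G|)\,dx<\infty. \tag{2}$$
The Smagorinsky, Bardina and mixed models obey the same bound. For the sharp cutoff, an example gave a stress of order $\ell^h$ and a flux of order $\ell^{2h-1}$. Condition (2) was acknowledged not to be necessary, and no estimate was obtained for the dynamic model.

Later work established scale locality and sharp criteria for energy conservation [5, 6, 7], taking a well-localized kernel as a hypothesis. Aluie and Eyink [8] proved space-averaged locality for sharp cutoffs under empirical scaling assumptions, and noted that they had no pointwise estimates. The closest necessary and sufficient condition we know is that of Lamy and Mironescu [9]. It concerns the linear quantity $f-G_\ell*f$ for scalar functions, and does not decide the quadratic estimate. For the dynamic model, Rozema, Bae and Verstappen [13] exhibited a singularity of the *unaveraged* coefficient, the kind of defect that averaging is used to suppress.

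Our first thesis is that the "good" filters can be characterized completely, and that there are two classes of them (Theorems 1 and 2). The pointwise estimate requires $2h$ absolute moments. The uniform estimate requires only an explicit multiscale sum to converge, and for a large class of band-limited filters this amounts to $h$ moments. Both conditions remain necessary when one considers only incompressible fields and only the deviatoric stress.

Our second thesis is that the question about the dynamic model has a negative answer in general and a positive answer for fields that scale (Theorem 3). Volume averaging does not by itself bound the coefficient. What bounds it is the growth of $\ell\|\nabla\bar v\|_4$ with $\ell$.

The paper is organized as follows. Section 2 derives the two filter conditions and evaluates the stress models. Section 3 applies the conditions to spectral filters and computes the exact size of the violation for the sharp cutoffs (Theorem 4). Section 4 contains our conclusions.

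## 2 Exact Filter Conditions and Evaluation of Stress Models

*(2.1) The Conditions and Their Sufficiency*

Fix $0<h<1$. Put $\delta_yv(x)=v(x-y)-v(x)$ and
$$[v]_{h,p}=\sup_{y\ne0}|y|^{-h}\|\delta_yv\|_p,\qquad [v]_h=[v]_{h,\infty}.$$
Let $X^h$ be the Banach space of periodic solenoidal fields with norm $\|v\|_\infty+[v]_h$. We call a bounded field $v$ *$h$-Hölder at $x$* if $|\delta_yv(x)|\le C|y|^h$ for all $y$. The symmetric trace-free part of a tensor $A$ is $A^\circ$. Positive constants $c,C$ may depend on the exponents and the filters.

Let $\chi_r=r^{-3}\mathbf 1_{[-r/2,r/2]^3}$ be the top-hat of width $r$, which is supported in $|x|<r$. Let $G^r=\chi_r*G$. The two relevant quantities are
$$\mathcal M_a(G)=\int|x|^a|G|\,dx,\qquad \mathcal J_h(G)=\sum_{r\in2^{\mathbb Z}}r^h\int_{|x|\ge2r}|x|^h\,|G^r(x)|\,dx. \tag{3}$$
Oscillations of $G$ cancel in $G^r$, so $\mathcal J_h$ can be finite when $\mathcal M_{2h}$ is not.

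**Theorem 1 (uniform estimates).** *For any filter, the following are equivalent.*

*(a) $\mathcal J_h(G)<\infty$.*

*(b) For all $2\le p\le\infty$ and all $v\in L^p$, the stress and each of its three Germano terms have $L^{p/2}$ norm at most $C\ell^{2h}[v]_{h,p}^2$.*

*(c) Every $v\in X^h$ satisfies $\tau_\ell^\circ(0)=O(\ell^{2h})$ as $\ell\to0$.*

*If $G$ has bounded variation, they are also equivalent to each of the following.*

*(d) $\|\Pi_\ell\|_{p/3}\le C\ell^{3h-1}[v]_{h,p}^3$ for all $3\le p\le\infty$ and all $v\in L^p$.*

*(e) Every $v\in X^h$ satisfies $\Pi_\ell(0)=O(\ell^{3h-1})$ as $\ell\to0$.*

*If (a) fails, the fields obeying the bound in (c), or in (e), form a meagre subset of $X^h$.*

**Theorem 2 (pointwise estimates).** *For any filter and any $0<h_0<h$, the following are equivalent.*

*(a) $\mathcal M_{2h}(G)<\infty$.*

*(b) At every point where a bounded field is $h$-Hölder, the stress and its Germano terms are $O(\ell^{2h})$.*

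*(c) Every $v\in X^{h_0}$ that is $h$-Hölder at the origin satisfies $\tau^\circ_\ell(0)=O(\ell^{2h})$.*

Thus allowing even slightly rougher behavior at other points, as the multifractal model does, removes all benefit from cancellation in the filter.

We use the identity of [3, 4],
$$T_\ell(u,v)=\int G(y)\,\delta_{\ell y}u\otimes\delta_{\ell y}v\,dy-\int G(y)\,\delta_{\ell y}u\,dy\otimes\int G(y)\,\delta_{\ell y}v\,dy. \tag{4}$$
The usual argument takes absolute values inside these integrals. We also use the regularity of the integrand in $y$. For a function $w$ on $\mathbb R^3$ with $w(0)=0$, define
$$\|w\|_*=\sup_{x\ne y}\frac{|w(x)-w(y)|}{|x-y|^h\max(|x|,|y|)^h}.$$
Then $|w(x)|\le\|w\|_*|x|^{2h}$. If $f(0)=g(0)=0$, then $\|fg\|_*\le2[f]_h[g]_h$.

The next lemma is a weighted form of the known multiscale descriptions of dual Hölder norms [14, 15].

**Lemma 1.** *If $w$ is bounded and continuous, takes values in a Banach space, and has $w(0)=0$, then*
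$$\Big|\int Gw\Big|\le C\mathcal J_h(G)\|w\|_*. \tag{5}$$
*Conversely, $\mathcal J_h(G)\le C\sup|\int Gw|$, the supremum being over real, compactly supported $w$ with $w(0)=0$ and $\|w\|_*\le1$.*

*Proof.* All scales $r,R$ below are dyadic. Assume $\|w\|_*=1$. Choose a smooth $\eta\geq0$, supported in $4\le|x|\le16$, with $\sum_R\eta(x/R)=1$ for $x\neq0$. The pieces $w_R=\eta(\cdot/R)w$ satisfy
$$|w_R|\le CR^{2h},\qquad |w_R(x)-w_R(y)|\le CR^h|x-y|^h\quad\text{for }|x-y|\le R.$$
Let $\mu_r$ be the uniform probability measure on the eight points $(\pm r/2,\pm r/2,\pm r/2)$. Since $\chi_{2r}=\chi_r*\mu_r$, we have the uniformly convergent telescoping series
$$w_R=\chi_R*w_R+\sum_{r<R}\chi_r*(w_R-\mu_r*w_R).$$
Hence
$$\int Gw_R=\int G^Rw_R+\sum_{r<R}\int G^r\,(w_R-\mu_r*w_R).$$
For each $r\le R$, the function multiplying $G^r$ is supported in $3R\le|x|\le17R$ and is bounded by $Cr^h|x|^h$. These shells have bounded overlap. Summing over $R$, by dominated convergence, gives (5).

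For the converse, fix $N$. Let $s_r=|x|^h\operatorname{sgn}G^r$ on $2r\le|x|\le N$, and $s_r=0$ elsewhere. Put
$$w=\sum_{1/N\le r\le N}r^h\,\chi_r*s_r.$$
Then $\int Gw$ increases to $\mathcal J_h(G)$ as $N\to\infty$. The term of index $r$ vanishes on $|x|\le r$. So if $\max(|x|,|y|)=D$, only the terms with $r\le D$ contribute to $w(x)-w(y)$, and they involve only values $|s_r|\le(2D)^h$. Since $\|\chi_r(\cdot+z)-\chi_r\|_1\le C\min(1,|z|/r)$,
$$|w(x)-w(y)|\le CD^h\sum_r r^h\min(1,|x-y|/r)\le CD^h|x-y|^h.$$
Thus $\|w\|_*\le C$, uniformly in $N$. ∎

The lemma also controls the linear averages in (4). Let $f$ be bounded with $f(0)=0$. Let $\zeta$ be a smooth cutoff equal to $1$ on $|x|\le1$ and to $0$ on $|x|\ge2$. Then $|\zeta f|\le C[f]_h$ and $[(1-\zeta)f]_h\le C[f]_h$. As $(1-\zeta)f$ vanishes on the unit ball, we also have $\|(1-\zeta)f\|_*\le C[f]_h$. Therefore
$$\Big|\int Gf\Big|\le C\big(\|G\|_1+\mathcal J_h(G)\big)[f]_h. \tag{6}$$

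*Sufficiency in Theorem 1.* The map $y\mapsto\delta_{\ell y}v\in L^p$ vanishes at $0$ and has Hölder seminorm at most $\ell^h[v]_{h,p}$. Apply (5) in $L^{p/2}$ to the first term of (4), and (6) in $L^p$ to the other two integrals. This gives
$$\|T_\ell(u,v)\|_{p/2}\le C\ell^{2h}[u]_{h,p}[v]_{h,p}.$$
Both $[\bar v]_{h,p}$ and $[v']_{h,p}$ are at most $(1+\|G\|_1)[v]_{h,p}$, so (b) follows.

If $G$ has bounded variation, write
$$\nabla\bar v=\nabla G_\ell*(v-\chi_\ell*v)+G_\ell*\nabla(\chi_\ell*v).$$
Here $\|v-\chi_\ell*v\|_p\le\ell^h[v]_{h,p}$. Each derivative of $\chi_\ell*v$ is $\ell^{-1}$ times an average of increments of length $\ell$. So, with no moment condition,
$$\|\nabla\bar v\|_p\le C\ell^{h-1}[v]_{h,p}. \tag{7}$$
This gives (d). Clearly (b) implies (c), and (d) implies (e). ∎

*Sufficiency in Theorem 2.* This is essentially the argument of [1]. If $v$ is $h$-Hölder at $x$, then $v-v(x)$, $\bar v-v(x)$ and $v'$ are all bounded at $x-y$ by $C(|y|+\ell)^h$. Taking absolute values in (4) gives (b), and (b) implies (c). ∎

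*(2.2) Necessity of the Conditions*

The extremal functions of Lemma 1 are scalars, and we must realize them as products of incompressible fields. We use the classical fact that the Leray projection $\mathbb P$ is bounded for the seminorm $[\cdot]_h$.

**Lemma 2.** *Let $f\in C^h(\mathbb R^3)$ be periodic or compactly supported. There are bounded solenoidal fields $u^1,u^2,u^3$, periodic in the first case, such that*
$$u^j(0)=0,\qquad [u^j]_h\le C[f]_h,\qquad \sum_j u^j_j=f-f(0).$$

*Proof.* Let $u^j$ be $\frac12\mathbb P(fe_j)$ minus its value at the origin. The symbol $I-\xi\otimes\xi/|\xi|^2$ of $\mathbb P$ has trace $2$. ∎

Let $\mathcal B$ be the space of bounded solenoidal $C^h$ fields on $\mathbb R^3$. For $U,V\in\mathcal B$, write $\delta V=V-V(0)$ and
$$m(V)=\int G\,\delta V,\qquad q(U,V)=\Big(\int G\,\delta U\otimes\delta V\Big)^\circ,\qquad t(U,V)=q(U,V)-\big(m(U)\otimes m(V)\big)^\circ.$$
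When $G$ has bounded variation, also put $\sigma(V)=(\int V\otimes\nabla G)^\circ$ and
$$\Gamma(U,V,W)=\sigma(U):t(V,W)+\sigma(V):t(W,U)+\sigma(W):t(U,V).$$
We call a multilinear form *bounded* if it is at most a constant times the product of the seminorms $[\cdot]_h$ of its arguments. By the proof of (7), $\sigma$ is bounded. We shall often use the elementary inequality
$$|(z\otimes e)^\circ|\ge|z|/\sqrt2\qquad\text{for }|e|=1. \tag{8}$$

*Necessity in Theorem 1.* Suppose the bound in (c) or (e) holds on a non-meagre subset of $X^h$. We show that $\mathcal J_h(G)<\infty$.

*Step 1: in case (c), $t$ is bounded; in case (e), $\Gamma$ is bounded.* The maps $v\mapsto\ell^{-2h}\tau_\ell^\circ(0)$ and $v\mapsto\ell^{1-3h}\Pi_\ell(0)$ are continuous homogeneous polynomials on $X^h$. By Baire's theorem, the relevant family is bounded on some ball, uniformly for $0<\ell\le1$. By polarization, the associated multilinear forms are uniformly bounded.

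Let $V\in\mathcal B$ have compact support, and let $v_\ell$ be the periodization of $\ell^hV(-x/\ell)$. Then $\limsup_{\ell\to0}\|v_\ell\|_{X^h}\le[V]_h$. By dominated convergence, the two polynomials evaluated at $v_\ell$ tend to $t(V,V)$ and $-\sigma(V):t(V,V)$. This proves the claim for compactly supported fields.

A general $V\in\mathcal B$ is the curl of $A(x)=\int_0^1s\,V(sx)\times x\,ds$. On $|x|\le2R$ we have $|A|\le R\|V\|_\infty$ and $[A]_h\le C(R[V]_h+R^{1-h}\|V\|_\infty)$. The compactly supported fields $V_R=\nabla\times(\zeta(\cdot/R)A)$ are therefore uniformly bounded, agree with $V$ on $|x|\le R$, and satisfy
$$[V_R]_h\le C[V]_h+CR^{-h}\|V\|_\infty.$$
Letting $R\to\infty$ extends the claim to $\mathcal B$.

*Step 2: $t$ and $m$ are bounded in both cases.* Consider the map $U\mapsto(\int GU,\ \sigma(U))$ on smooth, compactly supported solenoidal fields. For these, $\sigma(U)=-(\int G\,\nabla U)^\circ$ makes sense for every filter.

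This map is onto the pairs consisting of a vector and a symmetric trace-free matrix. Indeed, if a pair $(b,E)$ annihilates its range, then the distribution $bG+E\nabla G$ is curl-free. Since $\widehat G\ne0$ near the origin, $\xi\times(b+iE\xi)=0$ for all small $\xi$. This forces $b=0$ and $E$ to be a multiple of the identity, so $E=0$.

For a fixed compactly supported $U$,
$$t(U,V)=\Big(\int G\,U\otimes\delta V\Big)^\circ-\Big(\Big(\int GU\Big)\otimes m(V)\Big)^\circ, \tag{9}$$
and the first term is at most $C_U[V]_h$.

In case (e), choose $U$ with $\int GU=0$ and with $\sigma(U)=E$ arbitrary. By (9), the last two terms of $\Gamma(U,V,W)$ are bounded in $(V,W)$. Hence $E:t(V,W)$ is bounded for each $E$, and so $t$ is bounded.

In either case, now choose $U$ with $\int GU=e_1$. Then (8) and (9) show that $m$ is bounded. Consequently $q$ is bounded.

*Step 3: factorization.* Let $w$ be real and supported in $|x|\le R$, with $w(0)=0$ and $\|w\|_*\le1$. Put $\rho(x)=\sum_k|x_k|^h$, so that $\rho\ge|x|^h$ and $[\rho]_h\le3$. Put $f=w/\rho$, with $f(0)=0$. (Division by a weight is a standard device for Lipschitz spaces [16].) For $0<|y|\le|x|$,
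$$|f(x)-f(y)|\le\frac{|w(x)-w(y)|}{\rho(x)}+\frac{|w(y)|\,|\rho(x)-\rho(y)|}{\rho(x)\rho(y)}\le4|x-y|^h.$$
Also $|f(x)|\le|x|^h$, so $[f]_h\le4$.

Take the fields $u^j$ of Lemma 2 and let $\phi(s)=\min(|s|,R)^h$. Then
$$w=\sum_{j,k}\phi(x_k)\,u^j_j.$$
For each $k$, choose $k'\ne k$. The shear flow $V^k=\phi(x_k)e_{k'}$ is solenoidal, vanishes at the origin, and has $[V^k]_h\le1$. By (8),
$$\Big|\int Gw\Big|\le\sum_{j,k}\Big|\int G\,\phi(x_k)\,u^j\Big|\le\sqrt2\sum_{j,k}|q(u^j,V^k)|\le C.$$
The constant does not depend on $w$, so Lemma 1 gives $\mathcal J_h(G)<\infty$. ∎

*Necessity in Theorem 2.* Assume (c). Apply Baire's theorem in the Banach space with norm $\|v\|_{X^{h_0}}+\sup_y|y|^{-h}|\delta_yv(0)|$.

Let $V$ be smooth, solenoidal and compactly supported away from the origin, and define $v_\ell$ as in Step 1. Because $h_0<h$, we have $\|v_\ell\|_{X^{h_0}}\to0$. Passing to the limit gives
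$$|t(V,V)|\le C\sup_x|x|^{-2h}|V(x)|^2.$$
Take $a\in C_c^\infty(\mathbb R^3\setminus\{0\})$ with $|a|\le|x|^h$, and put
$$V=\lambda^{-1}\nabla\times\big(a\sin(\lambda x_2)\,e_3\big)=a\cos(\lambda x_2)\,e_1+O(\lambda^{-1}).$$
By the Riemann–Lebesgue lemma, $t(V,V)\to\frac12(e_1\otimes e_1)^\circ\int Ga^2$ as $\lambda\to\infty$. Thus $|\int Ga^2|\le C$ for all such $a$. Letting $a$ approximate $|x|^h\mathbf 1_{\{\pm G>0\}}$ on compact sets gives $\mathcal M_{2h}(G)<\infty$. ∎

*(2.3) A Priori Evaluation of the Dynamic Model*

Let $S$ be the strain of $\bar v$. In this subsection tensors are normed by $|A|=(2A:A)^{1/2}$, as is customary in LES. The Bardina stress is the Leonard term, and the Smagorinsky stress is a constant times $\ell^2|S|S$. By Theorem 1 and (7), these models and their sum obey the uniform estimates for every filter of bounded variation for which the true stress does.

The dynamic model [10], in Lilly's least-squares form [11], uses a test filter $H$ and a scale ratio $\alpha>1$. A tilde denotes convolution with $H_\ell$. Define
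$$\Lambda(u)=\widetilde{u\otimes u}-\tilde u\otimes\tilde u,\qquad M=2\ell^2\big(\widetilde{|S|S}-\alpha^2|\tilde S|\tilde S\big).$$
The model is
$$\tau^{\rm dyn}_\ell=-2c_\ell\,\ell^2|S|S,\qquad c_\ell=\frac{\langle\Lambda(\bar v):M\rangle}{\langle M:M\rangle}, \tag{10}$$
where brackets denote the volume average, and $c_\ell=0$ if $M\equiv0$. The dynamic mixed model [12] replaces $\Lambda(\bar v)$ by $\Lambda(\bar v)-\Lambda(\bar{\bar v})$ and adds the Leonard term to the stress.

**Theorem 3.** *Let $G$ and $H$ be isotropic Gaussians, or cubic top-hats with $H$ at least as wide as $G$. The following hold for both dynamic models.*

*(i) Let $0<\beta<(1-h)/3$. There are $v\in X^h$ and $\ell_n\to0$ such that $c_{\ell_n}\ge c\,\ell_n^{-\beta}$ and*
$$|\tau^{\rm dyn}_{\ell_n}(x)|\ge c\,\ell_n^{2h-\beta}\quad\text{for every }x.$$

*(ii) For any field with $S\not\equiv0$, put $\Theta_\ell=\alpha^2\|\tilde S\|_4^2/\|S\|_4^2$. If $\Theta_\ell>1$, then*
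$$|c_\ell|\le\frac{C}{\Theta_\ell-1},$$
*with $C$ independent of the field and of $\ell$.*

*(iii) Suppose the filters are Gaussian with $H_\ell*G_\ell=G_{\alpha\ell}$. If $\|S\|_4\sim A\ell^{s-1}$ as $\ell\to0$, with $A,s>0$, then $c_\ell$ is bounded as $\ell\to0$. If we assume only that $v$ is nonconstant and $[v]_{s,4}<\infty$, with $0<s<1$, then for each $0<\delta<s$ the bound*
$$|c_{\alpha^{-n}}|\le C/(\alpha^{2\delta}-1)$$
*holds on a set of integers $n$ of lower density at least $(s-\delta)/(1-\delta)$.*

Along any set of scales on which $c_\ell$ is bounded, the model inherits the local estimate $O(\ell^{2h})$ from the Smagorinsky model [1] at every $h$-Hölder point.

*Proof of (i).* We perturb a helical wave for which $M$ vanishes identically.

Put $\theta=\alpha^{-2}$. Let $\kappa$ be the first positive number with $\widehat H(\kappa e_1)=\theta$, and set $\theta_2=\widehat H(2\kappa e_1)$ and $\gamma=\widehat G(\kappa e_1)$. Then $0<\gamma<1$ and $\theta_2<\theta^2$. For the Gaussian, $\theta_2=\theta^4$. For the top-hat, $\theta=\sin b/b$ and $\theta_2=\theta\cos b$ for some $b\in(0,\pi)$, and $\cos b<\sin b/b$ there.

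First take $\ell=\kappa$, and write $x=x_1$, $z=x_3$. Let $V_\varepsilon$ be the trigonometric polynomial whose resolved field is
$$U_\varepsilon=\big(\cos z,\ \ \sin z+\varepsilon\sin x-\varepsilon^2\cos x\cos z,\ \ 0\big).$$
It is solenoidal, and it is bounded in $C^1$ for $0<\varepsilon\le1$. The strain of $U_\varepsilon$ has zero diagonal, and $2(S_{13},S_{23},S_{12})=\mathbf s^1$, where
$$\mathbf s^\lambda=\big(-\sin z,\ \ \cos z+\lambda\varepsilon^2\cos x\sin z,\ \ \varepsilon\cos x+\lambda\varepsilon^2\sin x\cos z\big).$$
Moreover $|S|$ is the Euclidean length of $\mathbf s^1$, and
$$|\mathbf s^\lambda|=1+\tfrac12\varepsilon^2(\cos^2x+\lambda\cos x\sin2z)+O(\varepsilon^3). \tag{11}$$

The test filter is a product of identical one-dimensional filters, so $\widetilde{\mathbf s^1}=\theta\mathbf s^\theta$. Using $\alpha^2\theta=1$, we find
$$\kappa^{-2}(M_{13},M_{23},M_{12})=\big[(|\mathbf s^1|-1)\mathbf s^1\big]^{\sim}-\theta\,(|\mathbf s^\theta|-1)\mathbf s^\theta.$$
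By (11), $M=O(\varepsilon^2)$, and
$$\kappa^{-2}M_{12}=\tfrac12\varepsilon^3\Big(\big[\cos^3x+\cos^2x\sin2z\big]^{\sim}-\theta\cos^3x-\theta^2\cos^2x\sin2z\Big)+O(\varepsilon^4).$$
In particular,
$$\langle M_{12}\sin2z\rangle=\tfrac18\kappa^2(\theta_2-\theta^2)\varepsilon^3+O(\varepsilon^4).$$

The third component of $U_\varepsilon$ vanishes, so $\Lambda_{13}=\Lambda_{23}=0$ and $\Lambda:M=2\Lambda_{12}M_{12}$. Also $\Lambda_{12}=\frac12(\theta_2-\theta^2)\sin2z+O(\varepsilon)$. Therefore
$$\langle\Lambda:M\rangle=\tfrac18\kappa^2(\theta^2-\theta_2)^2\varepsilon^3+O(\varepsilon^4),\qquad \langle M:M\rangle=O(\varepsilon^4). \tag{12}$$
For the mixed model, the leading term of the numerator is multiplied by $1-\gamma^2>0$. In both cases the numerator is positive for small $\varepsilon$. The denominator is then nonzero, and $c_\kappa\ge c/\varepsilon$.

Now choose integers $k_{n+1}\ge2k_n$, and put
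$$\varepsilon_n=k_n^{-\beta},\qquad \ell_n=\kappa/k_n,\qquad v(x)=\sum_nk_n^{-h}V_{\varepsilon_n}(k_nx).$$
This lacunary series belongs to $X^h$.

At scale $\ell_n$, rescale lengths by $k_n$ and velocities by $k_n^h$, which leaves the coefficient in (10) unchanged. The resolved field becomes $U_{\varepsilon_n}+p_n$. Differentiating the field in the lower modes and the filter in the higher ones gives
$$\|\nabla p_n\|_\infty\le C\big[(k_{n-1}/k_n)^{1-h}+(k_n/k_{n+1})^h\big].$$
Since $3\beta<1-h$, this is $o(\varepsilon_n^3)$ if $k_n$ increases fast enough.

Adding $p_n$ changes $M$ by $O(\|\nabla p_n\|_\infty)$, because $S\mapsto|S|S$ is locally Lipschitz. By (4), the same is true of $\Lambda(\bar v)$ and $\Lambda(\bar{\bar v})$. So (12) persists with an additional error $o(\varepsilon_n^3)$ in the numerator, and $c_{\ell_n}\ge c/\varepsilon_n$ for large $n$. By (11), the rescaled $|S|$ tends uniformly to $1$. Undoing the scaling proves (i), since the Leonard term in the mixed model is only $O(\ell_n^{2h})$.

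*Proof of (ii).* Since $H\ge0$, test filtering contracts $L^2$. The triangle inequality gives
$$\|M\|_2\ge2\ell^2\big(\alpha^2\|\tilde S\|_4^2-\|S\|_4^2\big)=2\ell^2(\Theta_\ell-1)\|S\|_4^2.$$
By (4), applied with $H$,
$$\|\Lambda(\bar v)\|_2+\|\Lambda(\bar{\bar v})\|_2\le C\ell^2\|\nabla\bar v\|_4^2\le C\ell^2\|S\|_4^2.$$
The last step is Korn's inequality, which follows from $\Delta\bar v=2\nabla\cdot S$ and the boundedness of the Riesz transforms on $L^4$. The Cauchy–Schwarz inequality in (10) now gives (ii).

*Proof of (iii).* Put $a(\ell)=\ell^2\|S\|_4^2$, which is positive for nonconstant $v$. Then $\Theta_\ell=a(\alpha\ell)/a(\ell)$, and $\Theta_\ell\le\alpha^2$ because test filtering contracts $L^4$. Under the first hypothesis, $\Theta_\ell\to\alpha^{2s}>1$, and (ii) applies.

Under the second, (7) gives $a(\ell)\le C\ell^{2s}$, so
$$\prod_{n=1}^N\Theta_{\alpha^{-n}}=\frac{a(1)}{a(\alpha^{-N})}\ge c\,\alpha^{2sN}.$$
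If $N_1$ of these factors are at least $\alpha^{2\delta}$, then $N_1+\delta(N-N_1)\ge sN-O(1)$. This is the stated density, and (ii) applies at those scales. ∎

The failure in (i) persists if the volume average is replaced by an average over planes, lines or local cells, or is omitted. The coefficient (10) is a weighted mean of the resulting local coefficient, so the supremum of the latter is at least as large. Clipping negative values does not help, because the large values are positive.

## 3 Spectral Filters and the Size of the Non-Universal Effects

*(3.1) Evaluation of Graded Cutoffs*

For the filters met in practice, $\mathcal J_h$ is easy to evaluate.

**Proposition.** *(i) We always have $\mathcal J_h(G)\le C\mathcal M_{2h}(G)$. If $G\ge0$, the two quantities are comparable.*

*(ii) If $\widehat G$ has compact support and is smooth near the origin, then $\mathcal J_h(G)<\infty$ if and only if $\mathcal M_h(G)<\infty$.*

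*Proof.* (i) If $|x|\ge2r$ and $|x-y|<r$, then $r\le|y|$ and $|x|\le2|y|$. Therefore
$$\mathcal J_h(G)\le C\int|G(y)|\,|y|^h\sum_{r\le|y|}r^h\,dy\le C\mathcal M_{2h}(G).$$
If $G\ge0$, there is no cancellation in $G^r$. For each $y$, keeping only the scale with $3r\le|y|<6r$ gives the reverse inequality.

(ii) Fix a dyadic $r$ so small that $\widehat\chi_r$ has no zero near the support of $\widehat G$. Then $G=\Psi*G^r$ for a Schwartz function $\Psi$. Hence
$$\mathcal M_h(G)\le C\int(1+|x|)^h|G^r|\le C\big(\|G\|_1+\mathcal J_h(G)\big).$$

Conversely, suppose $\mathcal M_h(G)<\infty$. Write $G=G_0+G_1$, where $G_0$ is a Schwartz function and $\widehat G_1$ has compact support away from the origin. Then $G_1=\nabla\cdot F$, where $F$ is the convolution of $G$ with a Schwartz vector field. In particular $\mathcal M_h(F)<\infty$.

For $r\le1$ we use $|G_1^r|\le\chi_r*|G_1|$. For $r>1$ we use $G_1^r=\sum_i\partial_i\chi_r*F_i$, where $\partial_i\chi_r$ has total variation $2/r$. This gives
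$$\mathcal J_h(G_1)\le C\sum_{r\le1}r^h\mathcal M_h(G_1)+C\sum_{r>1}r^{h-1}\mathcal M_h(F)<\infty.$$
The bound in (i) handles $G_0$. ∎

The standard asymptotics of the kernels now give the following exact ranges of $h\in(0,1)$. Each estimate fails at the endpoint of its range and beyond.

| Transfer function $\widehat G(\xi)$ | Kernel | Uniform estimates | Pointwise estimate |
|---|---|---|---|
| Gaussian or top-hat | positive, rapidly decaying | all $h$ | all $h$ |
| $\exp(-\lvert\xi\rvert^b)$, $0<b<2$ | positive, tail $\lvert x\rvert^{-3-b}$ | $h<b/2$ | $h<b/2$ |
| $\prod_i(1-\lvert\xi_i\rvert)_+$ | $\prod_i(1-\cos x_i)/(\pi x_i^2)$ | $h<1/2$ | $h<1/2$ |
| $(1-\lvert\xi\rvert^2)_+^\delta$, $\delta>1$ | oscillating, amplitude $\lvert x\rvert^{-2-\delta}$ | $h<\delta-1$ | $h<(\delta-1)/2$ |

The last row, the Bochner–Riesz family, shows that the two classes of good filters differ. At the Kolmogorov value $h=1/3$, the uniform estimates hold exactly for $\delta>4/3$, and the pointwise estimate exactly for $\delta>5/3$. Condition (2) requires $\delta>3$.

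*(3.2) The Exact Violation for the Sharp Cutoffs*

The sharp cutoffs are not integrable on $\mathbb R^3$, but in the periodic box we can compute their worst case directly. For an integer $K$, let $\bar v=P_Kv$ retain the modes in the cube $\max_i|k_i|\le K$, as in [1], or in the ball $|k|\le K$. Define
$$\mathcal T_K=\sup\|\tau^\circ\|_\infty,\qquad\mathcal F_K=\sup\|\Pi\|_\infty,$$
with suprema over $v\in X^h$ satisfying $[v]_h\le1$.

**Theorem 4.** *As $K\to\infty$,*
$$\text{cube:}\qquad\mathcal T_K\asymp K^{-h}\log^2K,\qquad\mathcal F_K\asymp K^{1-2h}\log^5K;$$
$$\text{ball:}\qquad\mathcal T_K\asymp K^{2-2h},\qquad\mathcal F_K\asymp K^{4-3h}.$$

*Proof.* Let $g$ be the periodic kernel of $P_K$ on $[-\pi,\pi]^3$. We use the known Lebesgue constants: $\|g\|_1\asymp\log^3K$ for the cube, and $\|g\|_1\asymp K$ for the three-dimensional ball [17, 18].

*Upper bounds.* Choose a real Schwartz function $\Phi$ whose transform equals $1$ near the origin and is supported in the unit ball. For periodic $f$,
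$$P_Kf=P_K(f-\Phi_{1/K}*f)+\Phi_{1/K}*f. \tag{13}$$
Taking $f=v$ and using Bernstein's inequality, we obtain
$$\|v'\|_\infty\le CK^{-h}\|g\|_1,\qquad\|\nabla\bar v\|_\infty\le CK^{1-h}\|g\|_1.$$
Next take $f=w=\delta v\otimes\delta v$, with $\delta v=v-v(0)$. Since $\|w\|_*\le2$,
$$|w-\Phi_{1/K}*w|(y)\le CK^{-h}(|y|+1/K)^h,\qquad|\Phi_{1/K}*w(0)|\le CK^{-2h}.$$
Thus (13) gives
$$|P_Kw(0)|\le CK^{-h}\int(|y|+1/K)^h|g(y)|\,dy. \tag{14}$$

For the ball, the integral in (14) is $O(K)$. For the cube, $g$ is a product of Dirichlet kernels $D_K$, and $\int_{-\pi}^\pi|s|^h|D_K(s)|\,ds\le C$. The integral is therefore $O(\log^2K)$. All four upper bounds follow from $\tau(0)=P_Kw(0)-v'(0)\otimes v'(0)$ and translation invariance.

For the lower bounds, polarization allows us to test the associated multilinear forms at the origin on any real or complex fields with bounded seminorms. Write $S(a)$ for the strain of $\bar a$. Up to a constant factor, the trilinear form of the flux is
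$$S(a):T(b,d)+S(b):T(d,a)+S(d):T(a,b). \tag{15}$$

*Lower bounds for the cube.* We use Fejér's uniformly bounded polynomials
$$F(s)=\sum_{n=1}^K\frac{e^{i(K-n)s}-e^{i(K+n)s}}n=-2ie^{iKs}\sum_{n=1}^K\frac{\sin ns}n.$$
With $\lambda=\sum_{n\le K}1/n$, the one-dimensional cutoff gives $P_KF(0)=\lambda$ and $(P_KF)'(0)=iK(\lambda-1)$. Define
$$a=K^{-1-h}\,\nabla\times\big(F(x_1)F(x_2)F(x_3)\,e_3\big),$$
$$b=K^{-1-h}\,\nabla\times\big(e^{i(K+1)x_1}F(x_2)F(x_3)\,e_3\big),\qquad d=\cos x_1\,e_3.$$
By Bernstein's inequality, $a$ and $b$ are $O(K^{-h})$ with gradients $O(K^{1-h})$. All three fields therefore have bounded $C^h$ seminorms.

We have $\bar b\equiv0$ and $S(d)(0)=0$. Moreover $T(b,d)(0)=z\otimes e_3$, where
$$z=P_K(b\cos x_1)(0)=\tfrac i2K^{-h}\lambda^2\big[(1,-1,0)+o(1)\big].$$
By (8), this proves the lower bound on $\mathcal T_K$. Also $a_3=0$ and
$$\partial_3\bar a(0)=-K^{1-h}\lambda(\lambda-1)^2\,(1,-1,0).$$
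So (15) equals $\frac12\partial_3\bar a(0)\cdot z$, whose modulus is $(\frac12+o(1))K^{1-2h}\lambda^5$.

*Lower bounds for the ball.* Choose a real Schwartz function $\Psi$ with $\widehat\Psi=1$ on the unit ball, and put $f=K^{-h}\Psi_{1/K}*\operatorname{sgn}g$. Then
$$[f]_h\le C,\qquad f(0)=O(K^{-h}),\qquad P_Kf(0)=K^{-h}\|g\|_1\asymp K^{1-h}.$$
By Lemma 2 and normalization, there is $b\in X^h$ with $[b]_h\le1$, $b(0)=0$ and $|\bar b(0)|\ge cK^{1-h}$. Since $g$ is even, we may replace $b$ by its even part.

Consider the set of vectors $z=\bar b(0)$ produced by even $b\in X^h$ with $[b]_h\le1$ and $b(0)=0$. This set is convex and invariant under signed permutations of the coordinates. It therefore contains a ball of radius $cK^{1-h}$ about the origin. For each such $b$, (14) gives
$$T(b,b)(0)=-z\otimes z+O(K^{1-h}). \tag{16}$$
This proves the lower bound on $\mathcal T_K$.

For one of these fields with $|z|\ge cK^{1-h}$, the solenoidal field $u=\bar b-\Phi_{1/K}*b$ has spectrum in $cK\le|k|\le K$, and $\|u\|_\infty\ge cK^{1-h}$. The Laplacian of $u$ is twice the divergence of its strain. Bernstein's inequality on an annulus therefore shows that this strain reaches size $cK^{2-h}$. The strain of $\Phi_{1/K}*b$ is only $O(K^{1-h})$. Hence some translate $a$ of $b$ has $|S(a)(0)|\ge cK^{2-h}$.

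Now choose $b$ anew so that $z$ has length $cK^{1-h}$ and lies along an eigenvector of $S(a)(0)$ with eigenvalue of largest modulus. Since $b$ is even, $S(b)(0)=0$. By (16), the form (15) with $d=b$ has modulus at least $cK^{4-3h}$. ∎

By Baire's theorem, these rates are nearly attained by single fields. For any positive sequence $\epsilon_K\to0$, a residual set of $v\in X^h$ satisfies $\limsup_K|\tau^\circ(0)|/(\epsilon_K\mathcal T_K)=\infty$, and the same holds for the flux.

The example in [1] thus had the correct powers of $K$ for the cubic cutoff, but the worst case carries additional logarithms. The field $a$ above shows that the bound $\|\nabla\bar v\|_\infty=O(K^{1-h})$, stated there for this cutoff, also needs a factor $\log^3K$. The spherical cutoff is much worse: its stress can diverge at a point for every $h<1$. Consequently, the pointwise estimates that were unavailable in [8] cannot follow from Hölder continuity alone. This does not conflict with the space-averaged results of that paper, which assume additional scaling laws.

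## 4 Conclusions

The sufficient condition (2) can be replaced by exact ones. An integrable filter gives the pointwise multifractal estimate for the stress if and only if $\mathcal M_{2h}(G)<\infty$. It gives the uniform estimate if and only if $\mathcal J_h(G)<\infty$. In that case all the $L^p$ estimates follow, and for filters of bounded variation so does the flux estimate. The least-squares dynamic model does not obey the stress estimate for all Hölder fields. With volume averaging, it does so wherever $\ell\|S\|_4$ grows with $\ell$ at a definite rate.

These results have limits. Like those of [1], they concern velocity fields at one instant, and we do not claim that the extremal fields are typical of turbulence. The necessity of $\mathcal J_h(G)<\infty$ comes from the case $p=\infty$, so a weaker condition may suffice for a single finite $p$. Theorem 3 does not cover the original contraction used in [10], or the Lagrangian and localization versions of the dynamic procedure.
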